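# $N$-Scaling of Signalling Times in Typical Long-Range Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $D$-dimensional system of $N$ spins with couplings that decay like $r^{-\alpha}$, $\alpha<D$, the fastest possible signals take a time of order $N^{\alpha/D-1}\ln N$. I prove that typical systems, with independent couplings of mean zero, are slower by a power of $N$. This holds for all initial states and under arbitrary local driving. For $\alpha<D/2$ the Lieb-Robinson commutator is at most of order $t\,r^{-\alpha}+t^2N^{1-2\alpha/D}$. This estimate is optimal up to constants and gives the signalling time $N^{\alpha/D-1/2}$. For $D/2<\alpha\le D$ I obtain a bound with optimal spatial decay exponent on a time interval independent of $N$. Both results rest on a deterministic method that uses the spectral norm of the coupling matrix in place of its absolute row sums.

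## 1. Introduction

The time that one part of a many-body system needs to influence another limits how fast correlations can build up. For summable interactions, Lieb-Robinson bounds control this time uniformly in the number $N$ of particles [1, 2]. For couplings that decay like $r^{-\alpha}$, with $\alpha$ below the lattice dimension $D$, timescales can instead shrink with $N$. Kastner [3] collected two such scaling laws. The long-range Ising chain relaxes from a product state in a time $N^{\alpha-1/2}$ when $\alpha<1/2$ [4], whereas the general Lieb-Robinson bound of Storch *et al* [5] has the much shorter time unit $N^{\alpha/D-1}$. He also proposed imposing locality constraints on the ensembles of typicality theory, which otherwise predict extremely fast equilibration [6].

The worst case has since been settled. Guo *et al* [7] showed that signalling takes a time at least of order $N^{\alpha/D-1}\ln N$. Following nearly optimal constructions by Yin [8], Shou *et al* [9] gave a protocol that attains this time.

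The longer timescale $N^{\alpha/D-1/2}$ is known in restricted settings. It holds for free particles [7], and for the Frobenius norm of the commutator, which describes infinite temperature [10, 11]. Closest to the present work is Chen's study of random Hamiltonians [12], which builds on [13]. There the couplings add in squares, provided the state is chosen independently of the Hamiltonian. The operator-norm estimates of [12] carry an additional logarithm of the Hilbert space dimension and are developed for summable interactions. To my knowledge, no state-independent bound for interacting, noncommuting Hamiltonians has reached the timescale $N^{\alpha/D-1/2}$.

This paper gives such a bound. Section 2 states the main result. Section 3 solves a pulsed Ising model, which shows that the result is optimal. Section 4 derives a Lieb-Robinson bound in terms of the spectral norm of the couplings, and section 5 applies it to typical systems. Section 6 shows that the underlying estimate cannot hold for all times. Consequences for equilibration are drawn in section 7.

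## 2. Signalling in long-range quantum spin systems

Consider $N$ spins $1/2$ on a set of sites $\Lambda$. Pauli operators are written $\sigma_\mu=\sigma_i^a$, where $\mu=(i,a)$ and $a\in\{1,2,3\}$. The general Hamiltonian with pair interactions is
$$H(t)=\frac12\sum_{\mu,\nu}J_{\mu\nu}\sigma_\mu\sigma_\nu+\sum_\mu h_\mu(t)\sigma_\mu. \tag{1}$$
Here $J$ is a real symmetric $3N\times3N$ matrix with $3\times3$ blocks $J_{ij}$, and $J_{ii}=0$. The fields $h_\mu$ are piecewise continuous and arbitrarily strong. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the largest singular value of a matrix.

With $O(t)$ the Heisenberg evolution of $O$, define for sites $x\ne y$
$$C_{xy}(t)=\max_{a,b}\big\|[\sigma_x^a(t),\sigma_y^b]\big\|,\qquad \hat C_{xy}(t)=\sup_h\,\sup_{0\le s\le t}C_{xy}(s). \tag{2}$$
The *signalling time* from $x$ to $y$ is $\inf\{t:\hat C_{xy}(t)\ge1\}$. In this definition both the state and the fields may be adapted to the couplings.

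Single-site operators suffice. The normalised partial trace over site $i$ changes an operator $Y$ by at most $\frac14\sum_a\|[\sigma_i^a,Y]\|$. Hence $\|[O_A,Y]\|\le\frac12\|O_A\|\sum_{i\in A,a}\|[\sigma_i^a,Y]\|$ for $O_A$ supported in $A$. Using this twice gives, for disjoint regions,
$$\|[O_A(t),O_B]\|\le\tfrac94\|O_A\|\|O_B\|\sum_{x\in A,\,y\in B}C_{xy}(t). \tag{3}$$

Now let $\Lambda=\{1,\dots,L\}^D$ with $L\ge3$ and $N=L^D$. Let $d$ be the distance in 1-norm, and put $r=d(x,y)$. If $\|J_{ij}\|\le d(i,j)^{-\alpha}$ with $\alpha<D$, the bound of [3, 5] reads
$$C_{xy}(t)\le C\,\frac{\exp(vtN^{1-\alpha/D})-1}{(r+1)^\alpha}. \tag{4}$$
Like its refinement in [7], it uses only the magnitudes of the couplings. The main result of this paper takes their signs into account. The positive constants $c$, $C$ and $t_0$ depend only on $D$, $\alpha$ and, where these occur, $\beta$ and $c_0$.

**Theorem 1.** *Let the blocks $J_{ij}$ be constant in time, independent for different pairs $\{i,j\}$, of mean zero, and bounded by $\|J_{ij}\|\le d(i,j)^{-\alpha}$, where $0\le\alpha\le D$.*

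*(a) For $\alpha<D/2$ put $\Omega^2=N^{1-2\alpha/D}$, and for $\alpha=D/2$ put $\Omega^2=\ln N$. With probability at least $1-e^{-\Omega^2}$,*
$$\hat C_{xy}(t)\le C\left(\frac{t}{r^\alpha}+\Omega^2t^2\right)\qquad\text{for all }x\neq y\text{ and all }t\ge0. \tag{5}$$

*(b) For $\alpha>D/2$ and every $0<\beta<\alpha-D/2$ there is a $t_0>0$ such that*
$$\mathbb E\,\hat C_{xy}(t_0)\le\frac{C}{r^{2\beta}}\qquad\text{for all }N\text{ and all }x\ne y. \tag{6}$$

*(c) Every realisation with $|J_{ij}^{33}|\ge c_0\,d(i,j)^{-\alpha}$ for all $i\ne j$ satisfies, for $0\le t\le1$,*
$$\hat C_{xy}(t)\ge\min\left\{2,\;c\left(\frac t{r^\alpha}+Gt^2\right)\right\},\qquad G=\begin{cases}N^{1-2\alpha/D},&\alpha<D/2,\\ \ln(2+L/r),&\alpha=D/2,\\ r^{D-2\alpha},&\alpha>D/2.\end{cases} \tag{7}$$

Ising and Heisenberg models with couplings $\pm d(i,j)^{-\alpha}$ and independent fair signs satisfy all the hypotheses. For these models and $\alpha<D/2$, equations (5) and (7) determine $\hat C_{xy}$ up to constants until it saturates. The signalling time is then of exact order $N^{\alpha/D-1/2}$ for every pair of sites. This exceeds the worst-case time of [7, 9] by a factor $\sqrt N/\ln N$.

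At $\alpha=D/2$ the signalling time is of order $(\ln N)^{-1/2}$ for, say, $r\le\sqrt L$. For $\alpha>D/2$, Markov's inequality shows that it is at least $t_0$ with probability at least $1-Cr^{-2\beta}$. By (7), the limiting exponent $2\alpha-D$ in (6) cannot be increased.

## 3. Dynamics of the pulsed long-range Ising model

I begin with the lower bound, which shows where the term of order $t^2$ comes from. Put $I_{ij}=J_{ij}^{33}$ and $H_I=\sum_{i<j}I_{ij}\sigma_i^3\sigma_j^3$.

Local fields can reduce (1) to $H_I$. Apply the fields $\omega k_i\sigma_i^3$ for a time $\tau$, where the $k_i$ are distinct positive integers. In the rotating frame every interaction term outside $H_I$ oscillates at a nonzero multiple of $\omega$. The propagator therefore converges to $e^{-\mathrm i\tau H_I}$ as $\omega\to\infty$ with $\omega\tau\in2\pi\mathbb Z$. Single-spin rotations are limits of short strong pulses.

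Let $R$ be the Hadamard rotation of all spins other than $x$ and $y$. For $\tau\le t/3$, the unitary $U=e^{-\mathrm i\tau H_I}Re^{-\mathrm i\tau H_I}$ is thus a limit of propagators admitted in (2). With $\sigma^+=(\sigma^1+\mathrm i\sigma^2)/2$ we obtain
$$\hat C_{xy}(t)\ge\|[U^\dagger\sigma_x^+U,\sigma_y^+]\|=\big\|[\sigma_x^+e^{\mathrm i\vartheta\sigma_y^3}V_1,\;\sigma_y^+e^{-\mathrm i\vartheta\sigma_x^3}V_2]\big\|=\big\|e^{4\mathrm i\vartheta}V_1V_2V_1^\dagger V_2^\dagger-1\big\|,$$
where
$$\vartheta=2\tau I_{xy},\qquad V_1=\prod_{j\ne x,y}e^{2\mathrm i\tau I_{xj}\sigma_j^1},\qquad V_2=\prod_{j\ne x,y}e^{-2\mathrm i\tau I_{jy}\sigma_j^3}.$$

The operator $V_1V_2V_1^\dagger V_2^\dagger$ is a tensor product of $SU(2)$ matrices. Taking the trace shows that its factor at $j$ has eigenvalues $e^{\pm\mathrm i\chi_j}$, where $\chi_j\in[0,\pi]$ and
$$\sin(\chi_j/2)=|\sin(2\tau I_{xj})\sin(2\tau I_{jy})|.$$
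Choosing all signs equal to that of $\vartheta$ gives $\hat C_{xy}(t)\ge|e^{\mathrm i\Theta(\tau)}-1|$, with
$$\Theta(\tau)=8\tau|I_{xy}|+\sum_{j\ne x,y}\chi_j\ \ge\ 8\tau|I_{xy}|+3\tau^2\sum_{j\ne x,y}|I_{xj}I_{jy}|\qquad(\tau\le1/3).$$
By continuity there is a $\tau\le t/3$ with $\Theta(\tau)=\min\{\pi,\Theta(t/3)\}$. Since $|e^{\mathrm i\Theta}-1|\ge2\Theta/\pi$ on $[0,\pi]$,
$$\hat C_{xy}(t)\ge\min\Big\{2,\ \tfrac15\Big(t|I_{xy}|+t^2\sum_{j\ne x,y}|I_{xj}I_{jy}|\Big)\Big\}. \tag{8}$$
Under the hypothesis of Theorem 1(c), the sum is at least $c_0^2\sum_{j\ne x,y}(d(x,j)+r)^{-2\alpha}\ge cG$. This proves (7). ∎

A suitable state thus makes all two-step paths from $x$ to $y$ add coherently, whatever the signs of the couplings. The upper bound must show that longer paths cannot all be aligned in this way.

## 4. Lieb-Robinson bounds from the spectral norm of the couplings

In this section $\Lambda$ is any finite set and $J$ is deterministic. It may depend piecewise continuously on time, in which case its norms are understood as suprema over time. For $u\in\mathbb R^{3N}$ write $\sigma_u=\sum_\mu u_\mu\sigma_\mu$. A positive function $w$ on $\Lambda$ is identified with the diagonal matrix that has the entry $w_i$ at $(i,a)$.

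**Theorem 2.** *For every positive $w$, every unit vector $\psi$ and $0\le t\le(261\|wJw^{-1}\|)^{-1}$,*
$$\sum_{j,b}w_j^2\,\big\|[\sigma_u(t),\sigma_j^b]\psi\big\|^2\le60\,\|wu\|^2. \tag{9}$$
*Moreover, with an absolute constant $C$, for all $x\ne y$ and all $t\ge0$,*
$$C_{xy}(t)\le C\big(\|J_{xy}\|\,t+\|J\|^2t^2\big). \tag{10}$$

The equations of motion for single commutators do not close. The proof therefore collects all multiple commutators in one vector and estimates its norm with a weight that shrinks in time. Shrinking weights are familiar from abstract Cauchy-Kovalevskaya theorems [14], and Hilbert-space estimates on operator size underlie the Frobenius bounds of [10]. What allows their use in an arbitrary state is identity (13) below.

Attach to each site an auxiliary space with orthonormal basis $|0\rangle,\dots,|3\rangle$, and call the site *occupied* on the range of $n=1-|0\rangle\langle0|$. Let $\Pi_S$ project onto the configurations whose set of occupied sites is $S$. With $\partial_i^0O=O$ and $\partial_i^aO=[\sigma_i^a,O]$, define
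$$\mathcal E(O)=\sum_{\mathbf a\in\{0,1,2,3\}^\Lambda}\Big(\prod_i\partial_i^{a_i}\Big)O\otimes|\mathbf a\rangle.$$
This operator maps the spin space into its tensor product with the auxiliary spaces. On one spin and its auxiliary space define, with $a,b,c\in\{1,2,3\}$,
$$m^b=2\mathrm i\sum_{a,c}\varepsilon_{abc}|a\rangle\langle c|,\qquad \tilde\sigma^b=\sigma^b+m^b,$$
$$p^b=\sum_a[\sigma^a,\sigma^b]\,|a\rangle\langle0|-m^b,\qquad q^b=\Big(|0\rangle+\sum_a\sigma^a|a\rangle\Big)\langle b|+\sigma^bn+\tfrac12m^b.$$
The operator $m^b$ is Hermitian, has norm 2 and commutes with $n$. The definitions give
$$p^b=np^b,\qquad q^b=q^bn,\qquad\|p^b\|\le\sqrt{12}<4,\qquad\|q^b\|\le4. \tag{11}$$

**Lemma 3.** *For every operator $O$,*
$$\mathcal E(\sigma_\mu O)=(\tilde\sigma_\mu+p_\mu)\mathcal E(O),\qquad\mathcal E([\sigma_\mu,O])=q_\mu\mathcal E(O),\qquad\mathcal E(O)\sigma_\mu=(\tilde\sigma_\mu-q_\mu)\mathcal E(O). \tag{12}$$
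*If $\tilde H$ is obtained from $H$ by replacing each $\sigma_\mu$ with $\tilde\sigma_\mu$, then*
$$\mathcal E([H,O])=\tilde H\mathcal E(O)-\mathcal E(O)H+\sum_{\mu,\nu}J_{\mu\nu}\,p_\mu q_\nu\,\mathcal E(O). \tag{13}$$

*Proof.* Commutators at other sites commute with left and right multiplication by $\sigma_\mu$, so it suffices to check (12) at one site. Let $K_a=[\sigma^a,O]$. The $|0\rangle$ components are immediate. The $|a\rangle$ component of the first identity is the Leibniz rule $[\sigma^a,\sigma^bO]=\sigma^bK_a+[\sigma^a,\sigma^b]O$. Expanding $[\sigma^b\sigma^a,O]=\sigma^bK_a+K_b\sigma^a$ gives
$$[\sigma^a,K_b]=\sigma^aK_b+\sigma^bK_a+\mathrm i\sum_c\varepsilon_{abc}K_c,$$
which is the second identity. The same formula yields $[\sigma^b,K_a]+2\mathrm i\sum_c\varepsilon_{abc}K_c=[\sigma^a,K_b]$, which is the third.

By (12), $\mathcal E(O\sigma_\mu)=(\tilde\sigma_\mu+p_\mu-q_\mu)\mathcal E(O)$. For $\mu$ and $\nu$ at different sites it follows that
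$$\mathcal E([\sigma_\mu\sigma_\nu,O])=\big[(\tilde\sigma_\mu+p_\mu)q_\nu+(\tilde\sigma_\nu+p_\nu)q_\mu-q_\mu q_\nu\big]\mathcal E(O),$$
$$\tilde\sigma_\mu\tilde\sigma_\nu\mathcal E(O)-\mathcal E(O)\sigma_\mu\sigma_\nu=\big[\tilde\sigma_\mu q_\nu+\tilde\sigma_\nu q_\mu-q_\mu q_\nu\big]\mathcal E(O).$$
The difference is $(p_\mu q_\nu+p_\nu q_\mu)\mathcal E(O)$. For a field term the corresponding difference vanishes by (12). Summing over the terms of $H$ gives (13). ∎

The large fields that the spins exert on each other are contained in $\tilde H$, which is Hermitian and causes no growth. By (11), the remainder in (13) is controlled by the number of occupied sites. The next lemma makes this precise.

**Lemma 4.** *Write $J=\sum_QJ^Q$, where $J^Q$ couples only sites in the set $Q$. Let $W_t(S)>0$ be differentiable weights for nonempty $S\subset\Lambda$. For $T\subset\Lambda$ let $w^T$ be the diagonal matrix with entries $W_t(T\cup\{i\})$. Suppose that, for $0\le t\le t_*$, all $S$ and $T$, and all values taken by $J$,*
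$$\|w^TJ^Q(w^T)^{-1}\|\le\kappa_Q,\qquad-\partial_t\ln W_t(S)\ge48\sum_Q\kappa_Q|S\cap Q|. \tag{14}$$
*Then, for $t\le t_*$ and every unit vector $\psi$,*
$$\sum_{j,b}W_t(\{j\})^2\big\|[\sigma_u(t),\sigma_j^b]\psi\big\|^2\le8\sum_{i,a}W_0(\{i\})^2u_{(i,a)}^2. \tag{15}$$

*Proof.* Fix $t$ and let $U$ be the propagator. The operator $O_s=U(t,t-s)^\dagger\sigma_uU(t,t-s)$ satisfies $\dot O_s=\mathrm i[H,O_s]$, with $H$ evaluated at time $t-s$, and $O_t=\sigma_u(t)$. Let $\dot\psi_s=\mathrm iH\psi_s$ with $\psi_t=\psi$. By (13), the vector $\xi=\mathcal E(O_s)\psi_s$ obeys
$$\dot\xi=\mathrm i\tilde H\xi+\mathrm i\sum_{\mu,\nu}J_{\mu\nu}p_\mu q_\nu\xi.$$
Put $W=\sum_{S\ne\emptyset}W_s(S)\Pi_S$ and $\zeta=W\xi$. Since $\tilde H$ is Hermitian and commutes with $W$,
$$\frac12\frac{d}{ds}\|\zeta\|^2\le\sum_{S\ne\emptyset}\partial_s\ln W_s(S)\,\|\Pi_S\zeta\|^2+\sum_Q\Big|\sum_{\mu,\nu}J^Q_{\mu\nu}\langle p_\mu^\dagger W^2\xi,q_\nu\xi\rangle\Big|. \tag{16}$$

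Let $\mu$ lie at site $i$ and $\nu$ at site $j$. By (11), $\Pi_Tp_\mu^\dagger=\Pi_Tp_\mu^\dagger\Pi_{T\cup\{i\}}$ and $\Pi_Tq_\nu=\Pi_Tq_\nu\Pi_{T\cup\{j\}}$. The inner sum in (16) therefore equals
$$\sum_T\sum_{\mu,\nu}\big(w^TJ^Q(w^T)^{-1}\big)_{\mu\nu}\,\langle\Pi_Tp_\mu^\dagger\zeta,\Pi_Tq_\nu\zeta\rangle.$$
Tensoring a matrix with the identity does not change its norm. By (14), the Cauchy-Schwarz inequality and (11), the modulus of this expression is at most
$$\kappa_Q\Big(\sum_{\mu\text{ in }Q}\|p_\mu^\dagger\zeta\|^2\Big)^{1/2}\Big(\sum_{\nu\text{ in }Q}\|q_\nu\zeta\|^2\Big)^{1/2}\le48\,\kappa_Q\sum_S|S\cap Q|\,\|\Pi_S\zeta\|^2.$$

Hence $\|\zeta\|$ does not increase. At $s=t$, the sectors with one occupied site give the left-hand side of (15). At $s=0$ only these sectors contribute, and $\sum_b\|[\sigma_i^b,\sigma_u]\psi_0\|^2=8\sum_au_{(i,a)}^2$. ∎

One more elementary estimate is needed. For a constant $k\ge0$ put $\bar w_i=\max\{w_i,k\}$, and let $P$ project onto the sites with $w_i>k$. For any matrix $M$,
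$$\bar wM\bar w^{-1}=P\,(wMw^{-1})\,w\bar w^{-1}+(1-P)\,M\,k\bar w^{-1},$$
and therefore
$$\|\bar wM\bar w^{-1}\|\le\|wMw^{-1}\|+\|M\|. \tag{17}$$

*Proof of Theorem 2.* Let $\kappa=\|wJw^{-1}\|$ and $t_*=1/(261\kappa)$. The norm of the symmetric matrix $J$ is its spectral radius, so $\|J\|\le\kappa$. Apply Lemma 4 with the single set $Q=\Lambda$ and
$$W_t(S)=e^{-|S|t/t_*}\max_{i\in S}w_i.$$
For fixed $T$, the size $|T\cup\{i\}|$ varies by at most one, so (17) permits $\kappa_\Lambda=2e\kappa$. Condition (14) holds because $96e<261$. Since $8e^2<60$, equation (15) gives (9).

For (10), take $w_x=1$, $w_y=\lambda^2$ and $w_i=\lambda$ elsewhere, with
$$\lambda^{-2}=522\,\|J_{xy}\|t+(3132\,\|J\|t)^2.$$
Suppose first that $\lambda\ge1$, and divide $\Lambda$ into $\{x\}$, $\{y\}$ and the rest. In $wJw^{-1}$ the block $J_{yx}$ is multiplied by $\lambda^2$. The six other blocks that can be nonzero are multiplied by at most $\lambda$. Thus $\kappa\le\lambda^2\|J_{xy}\|+6\lambda\|J\|$, and $261\kappa t\le1$. Equation (9) now gives $C_{xy}(t)\le8\lambda^{-2}$. For $\lambda<1$ the same inequality follows from $C_{xy}\le2$. ∎

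## 5. Lieb-Robinson bounds for typical long-range systems

I use the following result of Bandeira and van Handel [15, Corollary 3.12 and Remark 3.13]. Let $M$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, have mean zero and satisfy $|M_{kl}|\le a_{kl}=a_{lk}$. Then, with an absolute constant $C$,
$$\mathbb P\Big(\|M\|>C\max_k\Big(\sum_la_{kl}^2\Big)^{1/2}+s\Big)\le n\exp\Big(-\frac{s^2}{C\max a_{kl}^2}\Big). \tag{18}$$

The matrices below need not be symmetric, and the entries within one block may be dependent. Each is, however, a sum of 18 matrices with independent entries, one for each block triangle and each position within the blocks. Applying (18) to their symmetric dilations gives the same estimate, with changed constants and with the maximum taken over rows and columns.

*Proof of Theorem 1(a).* We have $\max_i\sum_{j\ne i}d(i,j)^{-2\alpha}\le C\Omega^2$ and $\Omega^2\ge c\ln N$. Take $s$ in (18) to be a large multiple of $\Omega$. Then
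$$\|J\|\le C\Omega\quad\text{with probability at least }1-e^{-\Omega^2}. \tag{19}$$
Inserting this in (10), which is uniform in the fields, gives (5). ∎

For $\alpha>D/2$ this argument does not suffice. A large lattice contains rare regions in which the signs are aligned, so $\|J\|$ need not stay bounded as $N$ grows. The freedom in the weights of Lemma 4 allows these regions to be discounted.

*Proof of Theorem 1(b).* Fix $x$ and $y$, and put
$$4\eta=\alpha-\frac D2-\beta>0,\qquad w_i=\left(\frac{1+d(i,x)}{1+d(i,y)}\right)^\beta.$$
Then $2\beta<D$ and $w_x/w_y=(1+r)^{-2\beta}$.

*Step 1: decomposition into scales.* For each $\ell=1,2,4,\dots$, tile $\mathbb Z^D$ with cubes of side $\ell$. For each tile let $Q$ be the concentric cube of side $5\ell$. Let $J^Q$ contain the couplings of those pairs with $\ell\le d(i,j)<2\ell$ whose lexicographically first site lies in the tile, and discard cubes to which no pair is assigned. Then $J=\sum_QJ^Q$, the $J^Q$ are independent, and each site lies in at most $5^D$ cubes of each scale.

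For $i,j\in Q$ the triangle inequality gives $w_i/w_j\le g_if_j$, where
$$g_i=\Big(1+\frac{5D\ell}{1+d(i,y)}\Big)^\beta,\qquad f_j=\Big(1+\frac{5D\ell}{1+d(j,x)}\Big)^\beta.$$
Both functions are at most $C\ell^\beta$. Since $2\beta<D$, their squares sum over $Q$ to at most $C\ell^D$. Every row and column of $J^Q$ and of $wJ^Qw^{-1}$ therefore has entry bounds of Euclidean norm at most $C\ell^{\beta+D/2-\alpha}=C\ell^{-4\eta}$.

Call $Q$ *exceptional* if both $x$ and $y$ lie within distance $\ell$ of it, and *regular* otherwise. On a regular cube one of $f$ and $g$ is bounded by a constant, so the entries are at most $C\ell^{-D/2-4\eta}$. For $Y_Q=\|J^Q\|+\|wJ^Qw^{-1}\|$, equation (18) gives
$$\mathbb P\big(Y_Q>C_1\ell^{-4\eta}+s\big)\le C\ell^D\begin{cases}\exp(-cs^2\ell^{D+8\eta}),&Q\text{ regular},\\ \exp(-cs^2\ell^{8\eta}),&Q\text{ exceptional}.\end{cases} \tag{20}$$

*Step 2: rare regions.* Measure the excess coupling strength in $Q$ by
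$$\gamma_Q=(5\ell)^D\max\big\{0,\ \ell^\eta Y_Q-(C_1+1)\ell^{-\eta}\big\}.$$
If $\gamma_Q>z\ge0$, the event in (20) occurs with $s=\ell^{-2\eta}+z\ell^{-\eta}(5\ell)^{-D}$.

There are boundedly many exceptional cubes at each scale, and they occur only for $\ell\ge r/(5D+2)$. Let $\mathcal G$ be the event that $\gamma_Q=0$ for all of them. Then
$$\mathbb P(\mathcal G^c)\le\sum_{\ell\ge r/(5D+2)}C\ell^De^{-c\ell^{4\eta}}\le Cr^{-2\beta}. \tag{21}$$

For a regular cube, (20) gives $\mathbb P(\gamma_Q>z)\le C\ell^D\exp(-c\ell^D-cz\ell^{5\eta})$. Once $c\ell^{5\eta}\ge2$, integration yields $\mathbb Ee^{\gamma_Q}\le1+C\ell^De^{-c\ell^D}$. At the finitely many smaller scales, $\gamma_Q$ is bounded by a constant. By independence, the increasing set function
$$\Gamma(S)=|S|+\sum_{Q\text{ regular},\ Q\cap S\ne\emptyset}\gamma_Q$$
therefore satisfies
$$\mathbb Ee^{\Gamma(S)}\le C_2^{|S|} \tag{22}$$
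for every fixed $S$.

*Step 3: a slowly varying majorant.* Choose $K\ge\eta$ so large that $Z=\sum_{k\in\mathbb Z^D}(2+d(k,0))^{-K}\le1/(8C_2)$. For nonempty $S$ define
$$\varphi(S)=\sup_{n\ge0}\ \sup_{k_1,\dots,k_n\in\Lambda}\Big[\Gamma(S_n)-K\sum_{l=1}^n\ln\big(2+d(k_l,S_{l-1})\big)\Big],$$
where $S_l=S\cup\{k_1,\dots,k_l\}$. Clearly $\varphi\ge\Gamma$. Placing $j$ in front of an arbitrary sequence shows that
$$\varphi(T\cup\{j\})\le\varphi(T\cup\{i\})+K\ln(2+d(i,j)). \tag{23}$$

To bound $\varphi(\{y\})$, I use a counting argument of the kind known from greedy lattice animals [16]. Join each $k_l$ to a nearest predecessor. This produces a rooted tree with $n$ edges, each labelled by a displacement in $\mathbb Z^D$. There are at most $4^n$ rooted plane trees with $n$ edges. Replacing the supremum by a sum over labelled trees and using (22) gives
$$\mathbb Ee^{\varphi(\{y\})}\le\sum_{n\ge0}4^nZ^nC_2^{n+1}\le2C_2. \tag{24}$$

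*Step 4: the weights.* Put
$$W_t(S)=e^{-\theta t\varphi(S)}\max_{i\in S}w_i,\qquad0\le t\le t_0=\frac{\eta}{K\theta}.$$
By (23), the exponential factor in $W_t(T\cup\{i\})$ varies over $i\in Q$ by a factor of at most $(7D\ell)^\eta$. By (17) we may take $\kappa_Q=(7D\ell)^\eta Y_Q$. On $\mathcal G$, using $|S\cap Q|\le(5\ell)^D$,
$$\sum_Q\kappa_Q|S\cap Q|\le(7D)^\eta\Big[(C_1+1)5^D|S|\sum_{\ell=1,2,4,\dots}\ell^{-\eta}+\sum_{Q\cap S\ne\emptyset}\gamma_Q\Big]\le C_3\,\varphi(S).$$
The constant $C_3$ does not depend on $\theta$, so (14) holds with $\theta=48C_3$. Since $\theta t_0\le1$, Lemma 4 with $\sigma_u=\sigma_x^a$ gives
$$\hat C_{xy}(t_0)\le\sqrt8\,e^{\varphi(\{y\})}(1+r)^{-2\beta}\quad\text{on }\mathcal G.$$
Outside $\mathcal G$ we use $\hat C_{xy}\le2$. Equations (21) and (24) now give (6). ∎

## 6. Breakdown of the spectral bound at later times

For classical unit spins with the Hamiltonian (1), a perturbation obeys
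$$\delta\dot s_i=2(h+Js)_i\times\delta s_i+2(J\delta s)_i\times s_i.$$
The first term is a rotation, so $\|\delta s(t)\|\le e^{2\|J\|t}\|\delta s(0)\|$ at all times. One might expect (9) to extend in the same way, with an exponentially growing constant. For quantum spins this is false.

**Theorem 5.** *For every $\lambda_0$ there are a finite spin system, a piecewise constant Hamiltonian (1) with $\|J\|\le1$, and real unit vectors $u$ and $v$, such that $\|[\sigma_u(12),\sigma_v]\|\ge\lambda_0$.*

By (9), the same norm is at most $\sqrt{60}$ up to time $1/261$. The construction uses amplified collective modes to mediate interactions, as the fast protocols of [8] do, and it nests this step recursively.

*Proof.* Say that a protocol with $\|J\|\le1$ and propagator $U$ has *gain* $\lambda$ if $\|[U^\dagger\sigma_uU,\sigma_v]\|=\lambda$ for some real unit vectors $u,v$. Given such a protocol, let $n$ be a power of two and define $\delta$ by
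$$4\delta^2\lambda=\pi\sqrt n. \tag{25}$$
I claim that an additional time $2\delta$ suffices to exceed any gain below $2n$.

Choose a state $\phi$ in which $[U^\dagger\sigma_uU,\sigma_v]$ has expectation $\pm\mathrm i\lambda$. Take $n$ groups of $M$ copies of the system. Let $Q_k$ and $P_k$ be $M^{-1/2}$ times the sums, over the copies in group $k$, of $\sigma_v-\langle\sigma_v\rangle_\phi$ and $\sigma_u-\langle U^\dagger\sigma_uU\rangle_\phi$ respectively. Add $2n$ spins with Pauli operators $X_k,Z_k$ and $X_l',Z_l'$. Let $R$ be an orthogonal $n\times n$ matrix with entries $\pm n^{-1/2}$. The new protocol has three stages:

1. Apply $\sum_kZ_kQ_k$ for a time $\delta$.
2. Run $U$ on every copy in parallel.
3. Apply $\sum_{l,k}Z_l'R_{lk}P_k$ for a time $\delta$.

The first and third stages pair two orthonormal families of vectors, so their coupling matrices have norm one. The subtracted constants contribute only fields.

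Take $n^{-1/2}\sum_kX_k$ as the initial observable and $n^{-1/2}\sum_lX_l'$ as the final one. Moving both to the end of the first stage shows that the new gain is the norm of $Y=n^{-1}[\sum_kA_k,\sum_lB_l]$, where
$$A_k=X_ke^{2\mathrm i\delta Z_kQ_k},\qquad B_l=X_l'\exp\Big(-2\mathrm i\delta Z_l'\sum_kR_{lk}P_k'\Big).$$
Here $P_k'$ is $P_k$ evolved through the second stage. The $A_k$ are commuting Hermitian unitaries, and so are the $B_l$.

Let $\Psi$ be the state with every copy in $\phi$ and all added spins up. I use the quantum central limit theorem for product states [17]. It says that expectations of finite products of imaginary exponentials of the $P_k'$ and $Q_k$ converge, as $M\to\infty$, to those of Weyl operators in a Gaussian state, with $[P_k',Q_l]=\pm\mathrm i\lambda\delta_{kl}$. The expectation in $\Psi$ of every polynomial in the $A_k$ and $B_l$ thus converges. In the limit, the Weyl relations and (25) give
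$$A_kB_l=e^{\pm\mathrm i\pi Z_kZ_l'}B_lA_k=-B_lA_k\qquad\text{for all }k,l.$$
The signs of $R$, which kept the coupling norm small, have dropped out.

Now consider
$$\Pi=\prod_{k=2}^n\frac{1+A_1A_k}2\ \prod_{l=2}^n\frac{1+B_1B_l}2.$$
In the limit this is a projector that commutes with all $A_k$ and $B_l$, and $Y\Pi=2nA_1B_1\Pi$. Its expectation is $4^{1-n}>0$, because every nontrivial monomial in $\Pi$ flips an added spin. Hence $\|Y\Pi\Psi\|/\|\Pi\Psi\|\to2n$ as $M\to\infty$, which proves the claim.

A single spin has gain 2 at time zero. Given a gain of at least $2^j$, apply the claim with $n=2^{j+1}$ and a sufficiently large finite $M$. This yields a gain of at least $2^{j+1}$ in an additional time $2\delta\le\sqrt\pi\,2^{(1-j)/4}$. The sum of these times over $j\ge1$ is $\sqrt\pi/(1-2^{-1/4})<12$, and the remaining time can be filled with $H=0$. ∎

## 7. Consequences for the timescales of equilibration

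Theorem 2 also limits local relaxation. A single spin can precess on the timescale $N^{\alpha/D-1}$ if all other spins are aligned with the signs of its couplings. For typical couplings, its relaxation from a product state to a mixed state takes much longer.

**Corollary 6.** *For every Hamiltonian (1) and every pure product initial state, the Bloch vector $s(t)$ of any spin satisfies, with an absolute constant $C$,*
$$1-|s(t)|^2\le C\|J\|^2t^2. \tag{26}$$

*Proof.* It suffices to consider $t\le1/(261\|J\|)$. Let $\psi$ be the initial state, and let $\sigma_i^-$ be the lowering operator, in a suitable local basis, that annihilates it. Then $\sum_i\sigma_i^+\sigma_i^-\ge1-|\psi\rangle\langle\psi|$, and (9) with $w=1$ gives
$$\operatorname{Var}_\psi\sigma_u(t)\le\sum_i\|[\sigma_i^-,\sigma_u(t)]\psi\|^2\le30\|u\|^2.$$
Each component $B^b=\sum_\nu J_{(x,b),\nu}\sigma_\nu$ of the field on spin $x$ thus has variance at most $30\|J\|^2$ at time $t$.

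Put $z=1-|s|^2$. The equation of motion $\dot s=2\langle(h_x+B)\times\sigma_x\rangle$ gives
$$\dot z=-4\big\langle(B-\langle B\rangle)\cdot(\sigma_x\times s)\big\rangle.$$
Let $\Pi$ project spin $x$ onto the direction opposite to $s$, so that $\langle\Pi\rangle=(1-|s|)/2\le z$. Each component $A$ of $\sigma_x\times s$ has norm at most one and satisfies $A=\Pi A+A\Pi$. Both $A$ and $\Pi$ commute with $B$. The Cauchy-Schwarz inequality therefore gives $|\dot z|\le24\sqrt{30}\,\|J\|\sqrt z$. Integrating from $z(0)=0$ proves (26). ∎

By (19), in a typical system with $\alpha<D/2$ no spin can relax from a product state faster than on the timescale $N^{\alpha/D-1/2}$. The Ising model attains this scale, since its exact solution $\langle\sigma_x^1\rangle(t)=\prod_{j\ne x}\cos(2I_{xj}t)$ does not depend on the signs of the couplings [3, 4]. The exponent found for that model is therefore the fastest one available to the typical pair Hamiltonians of Theorem 1.

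## 8. Conclusions

I have shown that typical long-range spin systems signal more slowly than the worst case by a power of $N$, even when the initial state and the local driving are tailored to the couplings. For $\alpha<D/2$ the commutator bound is optimal up to constants and gives the signalling time $N^{\alpha/D-1/2}$. For $D/2<\alpha\le D$ the commutator decays with any exponent below $2\alpha-D$, during a time independent of $N$. The threshold below which signalling times vanish with the system size thus moves from $\alpha=D$ to $\alpha=D/2$.

The results concern spins $1/2$ with pair interactions. They bound equilibration times from below and do not prove that equilibration occurs. For $D/2<\alpha\le D$ it remains open whether typical systems have a light cone at all times. The Hamiltonians of Theorem 5 are far from typical, but they show that a bound on $\|J\|$ alone cannot extend (9) to all times.
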